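\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\csi}{\mathbin{\natural}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\CH}{\mathit{CH}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Connected sum at infinity and complexity]{Connected sum at infinity and the complexity of smooth structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how hard it is to classify the smooth structures on one open $4$-manifold. Our manifold $M$ is contractible: it is an infinite connected sum at infinity of interiors of Mazur manifolds. To each countably infinite tree we assign a smoothing of $M$ that embeds in $\R^4$, and we recover the tree from its diffeomorphism type. Hence the classification of smoothings of $M$ is Borel complete. For $\R^4$ itself, we show that connected sum at infinity encodes arbitrary countable sets of real numbers.
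\end{abstract}

\maketitle

\section{Introduction}

Connected sum at infinity (CSI), or end sum, joins two open manifolds along a ray in each. Gompf \cite{G85} introduced it to build exotic $\R^4$'s, and Calcut, King, and Siebenmann \cite{CKS} developed it for countably many summands. Calcut and Haggerty \cite{CH} discovered that a sum can remember its rays (see also \cite{CGH}). For Mittag-Leffler ends in dimension at least $4$, Calcut and Gompf \cite{CG} proved that it forgets them. An infinite sum of collared summands, assembled along a tree, forgets the tree as well. We show that in dimension $4$ a smooth structure can remember the tree.

This bears on the problem for which CSI was invented, that of classifying smoothings of open $4$-manifolds. A contractible open manifold of any other dimension has just one smoothing. By contrast, $\R^4$ has continuum many, by Taubes \cite{Tau} and DeMichelis and Freedman \cite{DF}. Counting can go no further, but it does not say whether smoothings can be classified, for instance by real parameters. Borel reducibility (Section~\ref{sec:notation}) makes that question precise.

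The best lower bounds known to us are due to Gompf and Panagiotopoulos, as reported by Bergfalk and Smythe \cite{BS}. Smoothings of $\R^4$ are at least as complicated as eventual equality $E_0$ of binary sequences. Smoothings of a certain $4$-manifold are at least as complicated as equality $=^+$ of countable sets of reals. Both $E_0$ and $=^+$ are Borel relations, near the bottom of a hierarchy of length $\omega_1$. Our main result passes this entire hierarchy.

\begin{maintheorem}
There is a contractible, open $4$-manifold $M$ with the following property. To each countably infinite tree $\Gamma$ one can assign, in a Borel manner, a smooth manifold $M(\Gamma)$ that is homeomorphic to $M$ and embeds smoothly in $\R^4$, so that $M(\Gamma)$ and $M(\Lambda)$ are diffeomorphic if and only if $\Gamma$ and $\Lambda$ are isomorphic. Hence diffeomorphism of smoothings of $M$ is Borel complete, and it is not a Borel relation.
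\end{maintheorem}

Thus a classification of the smoothings of $M$ would contain one of all countable graphs, groups, and fields. One may take $M$ to be a Davis manifold \cite{Dav}, the universal cover of a closed aspherical $4$-manifold.

Our proof uses the fundamental group at infinity, and we do not know whether $\R^4$ can replace $M$. We can, however, raise the lower bound for $\R^4$ from $E_0$ to $=^+$.

\begin{theorem}\label{thm:R4}
There is a family of exotic $\R^4$'s $R_t\subset\R^4$, indexed by a Cantor set, such that the diffeomorphism type of any countable sum $R_{t_1}\csi R_{t_2}\csi\cdots$ determines the set $\{t_1,t_2,\dots\}$. Hence $=^+$ is Borel reducible to diffeomorphism of smoothings of $\R^4$.
\end{theorem}

Several earlier ideas enter. Curtis and Kwun \cite{CK} recognized the summands of an infinite sum as free factors at infinity. Gompf \cite{G17} distinguished smoothings by the genera of surfaces near infinity and in covers, controlling these genera with Casson handles and the adjunction inequality. Theorem~\ref{thm:R4} rests on the gauge theory of \cite{DF}. The new ingredient in the Main Theorem is an exotic replacement for the $1$-handle that joins two summands. Among covers that unwrap two summands, it is detected only by the one that unwraps both of its own.

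Section~\ref{sec:notation} sets conventions. Section~\ref{sec:trees} builds the manifolds $M(\Gamma)$. Section~\ref{sec:covers} studies their covers at infinity and defines our invariant. Section~\ref{sec:tori} chooses a Casson handle. The Main Theorem is proved in Section~\ref{sec:proof} and extended in Section~\ref{sec:general}. The appendix proves Theorem~\ref{thm:R4}.

\section{Notation and Definitions}\label{sec:notation}

Manifolds are smooth and oriented, corners are rounded, and homology has integer coefficients. Embeddings are smooth but need not be proper. The symbol $\approx$ denotes diffeomorphism, with no condition on orientations. A \emph{tree} is a connected graph without cycles; its vertices may have infinite degree.

A \emph{Borel reduction} of an equivalence relation $\sim$ to another $\sim'$ is a Borel map $f$ such that $a\sim b$ if and only if $f(a)\sim'f(b)$. Countable structures are coded with underlying set $\mathbb N$, and smooth manifolds by countable atlases \cite{BS}. A relation is \emph{Borel complete} if isomorphism of countable structures, in every countable language, reduces to it. Isomorphism of countable trees is Borel complete and is not Borel \cite{FS}, \cite[Ch.~13]{Gao}.

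A \emph{Mazur manifold} is a contractible $4$-manifold built from one handle each of index $0$, $1$, and $2$, whose boundary is not simply connected. Its double is $S^4$ \cite{Maz}. Fix Mazur manifolds $C_0$ and $C_1$, possibly equal, with irreducible boundaries $Y_0$ and $Y_1$. Mazur's example, with boundary $\Sigma(2,5,7)$, will do \cite{AK}. Write $G_i:=\pi_1(Y_i)$. This group is nontrivial, perfect, and freely indecomposable, and $\pi_2(Y_i)=0$.

The groups $G_i$ are residually finite, by \cite{Hem} and geometrization. Choose $m$ so that each has a proper subgroup of index at most $m$. Let $F_i$ be the quotient of $G_i$ by the intersection of all subgroups of index at most $m$. It is finite and nontrivial.

Let $\gamma_i\subset Y_i$ be the belt circle of the $2$-handle, with the tubular neighborhood $S^1\times D^2$ given by the handle. Killing $\gamma_i$ in $G_i$ yields $\pi_1(C_i)=1$. So $\gamma_i$ is nontrivial in $F_i$.

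\begin{definition}[The Manifold $M$]\label{def:M}
Let $K_1:=C_0$. Obtain $K_{n+1}$ from $K_n$ by adding a boundary collar and then taking boundary connected sum with $C_i$, where $i\equiv n \pmod 2$. Set $M:=\bigcup K_n$.
\end{definition}

Boundary connected sum is unique along connected boundaries, so induction on $n$ shows that $M$ is well defined. It is the CSI of infinitely many copies each of $\Int C_0$ and $\Int C_1$. When $C_1=-C_0$, it is a Davis manifold (see \cite{Gui}).

We use two facts about a Casson handle $\CH$, both reviewed in \cite[\S2]{G17}. First, $\CH$ has a standard embedding in a $2$-handle $h$ as an increasing union of compact towers, and $h$ is recovered from each tower by attaching $2$-handles. Second, $\CH$ is homeomorphic to $D^2\times\R^2$ relative to its attaching region \cite{Fre}. The image of $D^2\times\{0\}$ is a \emph{topological core}.

\section{Tree Manifolds}\label{sec:trees}

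We assemble $M(\Gamma)$ from vertex pieces and edge pieces. The construction depends on a Casson handle $\CH$, which is arbitrary until Section~\ref{sec:tori}.

Fix round disks $d_1,d_2,\dots\subset\Int D^2$ that converge to $0$ and lie in the interiors of disjoint annuli centered at $0$. Let $A_k:=S^1\times d_k\subset Y_i$. These solid tori are parallel to $\gamma_i$. Identify each with $S^1\times D^2$ by translating and dilating $d_k$.

\begin{definition}[Vertex Piece]
The \emph{vertex piece} of type $i$ is $V_i:=\Int C_i\cup\bigcup_k\Int A_k$. Its boundary components are the open solid tori $\Int A_k$.
\end{definition}

\begin{lemma}\label{lem:permute}
For each permutation $\sigma$ of the indices, some diffeomorphism of $V_i$ restricts to the given identification $\Int A_k\to\Int A_{\sigma(k)}$ for all $k$.
\end{lemma}

\begin{proof}
Shrink the disks $d_k$ and rotate them into disjoint sectors at $0$. Slide each within its sector to the distance of $d_{\sigma(k)}$ from $0$. Then rotate it to the position of $d_{\sigma(k)}$, and turn and enlarge it to fit. Each step is supported in disjoint sets converging to $0$. The result is a homeomorphism $f$ of $D^2$ that is the identity near $\partial D^2$ and restricts to the identifications $d_k\to d_{\sigma(k)}$.

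The Alexander trick extends $f$ to a homeomorphism of $D^2\times[0,1]$ that is $f\times\mathrm{id}$ near $D^2\times\{0\}$ and is the identity near the other faces. Restrict it to the $3$-manifold
\[
\bigl(D^2\times(0,1]\bigr)\cup\bigcup_k\bigl(\Int d_k\times\{0\}\bigr).
\]
The restriction is a diffeomorphism near the boundary. By smoothing theory in dimension $3$ \cite{Mun}, it agrees near the boundary with a diffeomorphism. Cross this with $S^1$, place it in a collar of $Y_i$, and extend by the identity.
\end{proof}

Let $J\subset S^1\subset\mathbb C$ be a short arc about $1$, and let $T^2=S^1\times S^1$. The boundary of $T^2\times D^2$ contains the disjoint solid tori
\[
A^0:=S^1\times J\times J\qquad\text{and}\qquad A^1:=J\times S^1\times(-J).
\]
Call their cores $x$ and $y$. Identify each $A^i$ with $S^1\times D^2$ by its product structure, oriented so that gluing to $A_k$ reverses boundary orientations.

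Let $\delta\subset T^2$ be a small disk about $p:=(-1,-1)$. Regard $h:=\delta\times\frac12D^2$ as a $2$-handle with core $\{p\}\times\frac12D^2$. Embed $\CH$ in $h$ in the standard way. Obtain $\Delta$ from the disk $\{p\}\times D^2$ by replacing the core of $h$ with a topological core of $\CH$.

\begin{definition}[Edge Piece]
The \emph{edge piece} is the smooth manifold
\[
E:=\bigl((T^2\times\Int D^2)-\Delta\bigr)\cup\Int A^0\cup\Int A^1.
\]
\end{definition}

\begin{lemma}\label{lem:unknot}
A homeomorphism $\Phi$ of $T^2\times D^2$, equal to the identity outside $\Int h$, carries $\{p\}\times D^2$ to $\Delta$.
\end{lemma}

\begin{proof}
The disk $\Delta\cap h$ lies in one of the towers. Since $h$ arises from that tower by attaching $2$-handles, $\pi_1(\CH-\Delta)\cong\Z$ maps onto $\pi_1(h-\Delta)$. So the latter group is $\Z$. Two locally flat disks in the $4$-ball with the same boundary and with infinite cyclic complement groups are ambient isotopic relative to the boundary \cite{CP}.
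\end{proof}

Compactify $T^2-\{p\}$ to a surface $T_0$ by adding a circle, and set $\ol E:=T_0\times D^2$. Then $\Phi$ identifies $\Int\ol E\cup\Int A^0\cup\Int A^1$ with $E$ as topological manifolds.

The manifold $\ol E$ collapses to the graph formed by $x$, $y$, and the arc $\{(1,1)\}\times[-1,1]$. So $\ol E$ consists of collars on $A^0$ and $A^1$ joined by a $1$-handle. Let $S$ be the belt sphere of this $1$-handle. We record three consequences.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Gluing $\ol E$ to two manifolds, along $A^0$ and $A^1$ respectively, yields their boundary connected sum.
\item\label{E2} The sphere $S$ cuts $\partial\ol E-\Int(A^0\cup A^1)$ into two punctured solid tori, with cores parallel to $x$ and $y$.
\item\label{E3} The fundamental group of $\partial\ol E-\Int(A^0\cup A^1)$ is free on $x$ and $y$ and maps isomorphically to $\pi_1(\ol E)$. In it, the circle $g:=\partial T_0\times\{0\}$ represents the commutator $[x,y]$, up to conjugacy and inversion.
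\end{enumerate}

\begin{definition}[Tree Manifold]
Let $\Gamma$ be a tree with vertex set $\mathbb N$. Subdivide each edge once to obtain $\dot\Gamma$. Give the old vertices type $0$ and the midpoints type $1$. Take a copy of $V_i$ for each vertex of type $i$, and a copy of $E$ for each edge of $\dot\Gamma$. At a vertex of type $i$, order the incident edges using $\mathbb N$, and glue $\Int A^i$ in the $k$th edge piece to $\Int A_{2k}$. Delete the unused boundary. The result is the \emph{tree manifold} $M(\Gamma)$.
\end{definition}

The pieces are fixed and the gluing pattern is read from $\Gamma$, so $\Gamma\mapsto M(\Gamma)$ is Borel. We write $C_v$, $Y_v$, $G_v$, $F_v$, $\gamma_v$, and $S_e$ for the copies of our objects at a vertex $v$ or an edge $e$ of $\dot\Gamma$.

For a finite subtree $\Theta\subset\dot\Gamma$, let $\ol M_\Theta$ be the compact manifold assembled from the $C_v$ and the copies of $\ol E$ belonging to $\Theta$. By \ref{E1}, it is a boundary connected sum of the $C_v$. Its boundary $Y_\Theta$ is the connected sum of the $Y_v$ along the spheres $S_e$. Using $\Phi$, we view $M(\Gamma)$ topologically as the directed union of the open sets $\Int\ol M_\Theta$.

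Each component of $M(\Gamma)-\Int\ol M_\Theta$ is a \emph{branch}. It consists of one edge piece and everything beyond it, and its boundary is one open solid torus. By \ref{E1} and contractibility of the $C_v$, a branch deformation retracts to its boundary.

\begin{lemma}\label{lem:branch}
A branch with boundary $\Int A$ embeds smoothly in $A\times[0,1)$ by a map that is the identity on $\Int A=\Int A\times\{0\}$.
\end{lemma}

\begin{proof}
By the symmetry of $T^2\times D^2$, we may assume $A=A^0$. Let $C$ be the first Mazur manifold in the branch, glued to $A^1$ along $A_k$.

In the double $S^4$ of $C$, the mirror $2$-handle contains a thinner $2$-handle that meets $C$ exactly in $A_k$. Its closed complement is a $4$-ball, in whose boundary $A_k$ is unknotted and $0$-framed. So $C$ embeds in a $2$-handle, with $A_k$ as the attaching region.

Now write $T^2\times D^2=S^1\times(S^1\times D^2)$. Attaching a $3$-dimensional $2$-handle to the second factor along $S^1\times(-J)$ gives $S^1\times D^3$. The product of $J$ with that handle is a $2$-handle attached along $A^1$ with the product framing. Therefore $(T^2\times D^2)\cup C$ embeds in $S^1\times D^3\approx A^0\times[0,1]$, with $A^0$ going to $A^0\times\{0\}$. Push the rest of the image into the interior.

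This embeds the first edge piece and the first vertex piece. The other solid tori $A_j\subset\partial C$ have disjoint exterior collars. Repeat the construction in each collar, and continue inductively. The union of the maps is an injective local diffeomorphism.
\end{proof}

\begin{proposition}\label{prop:basic}
The manifold $M(\Gamma)$ is homeomorphic to $M$ and embeds in $\R^4$. If $\Gamma\cong\Lambda$, then $M(\Gamma)\approx M(\Lambda)$.
\end{proposition}

\begin{proof}
Exhaust $\dot\Gamma$ by finite subtrees $\Theta_n$, adding one vertex at a time, of types $0,1,0,1,\dots$. Removing sufficiently thin open collars from the $\ol M_{\Theta_n}$ gives a topological exhaustion of $M(\Gamma)$. By \ref{E1}, it has the form in Definition~\ref{def:M}.

To embed $M(\Gamma)$, place one $C_v$ in $\R^4$ and apply Lemma~\ref{lem:branch} in exterior collars of its solid tori.

An isomorphism $\Gamma\to\Lambda$ matches the solid tori used at corresponding vertices. Infinitely many are unused at each vertex, so each matching extends to a permutation. Apply Lemma~\ref{lem:permute} on the vertex pieces and the identity on the edge pieces.
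\end{proof}

\section{Covers at Infinity}\label{sec:covers}

We first recover the vertices of $\dot\Gamma$ from the topology of $M(\Gamma)$.

A \emph{standard neighborhood} of infinity for $\Theta$ is the union of all branches with an open collar $Y_\Theta\times(0,1)\subset\Int\ol M_\Theta$ of the boundary. Standard neighborhoods are cofinal. Each such $N$ is homotopy equivalent to its collar, so
\[
\pi_1(N)\cong\mathop{\ast}_{v\in\Theta}G_v.
\]
Up to conjugacy, $G_v$ is carried by the complement of the tubular neighborhood of $\gamma_v$ in $Y_v$, pushed slightly into $C_v$. This description does not involve $\Theta$. Also, $N$ contains the contractible set $\Int C_v$ whenever $v\notin\Theta$. Hence an inclusion of a smaller standard neighborhood into $N$ maps each old factor isomorphically to a conjugate of itself and kills each new factor. We call such a homomorphism a \emph{projection}.

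For $v\in\Theta$, the homomorphism $\pi_1(N)\to G_v\to F_v$ defines a finite cover of $N$. These covers are compatible as $N$ shrinks. They define a germ $\xi_v$ of covers at infinity.

\begin{lemma}\label{lem:vertices}
For each homeomorphism $f\colon M(\Gamma)\to M(\Lambda)$, there is a bijection $\sigma$ from the vertices of $\dot\Gamma$ to those of $\dot\Lambda$ such that $f^*\xi_{\sigma(v)}\cong\xi_v$ for all $v$.
\end{lemma}

\begin{proof}
Identify the two manifolds by $f$. Choose cofinal standard neighborhoods $N_1\supset N'_1\supset N_2\supset N'_2\supset\cdots$, alternately for $\Gamma$ and $\Lambda$. In the sequence
\[
\pi_1(N_1)\longleftarrow\pi_1(N'_1)\longleftarrow\pi_1(N_2)\longleftarrow\pi_1(N'_2)\longleftarrow\cdots
\]
each composition of two consecutive maps is a projection.

Fix $v$ and let $n$ be large. Then $\pi_1(N_{n+1})\to\pi_1(N'_n)$ is injective on $G_v$. Since $G_v$ is freely indecomposable and not cyclic, the Kurosh subgroup theorem conjugates its image into a unique factor $G_{\sigma(v)}$. Compatibility with projections shows that $\sigma(v)$ is independent of $n$. The same argument gives a map $\sigma'$ in the other direction.

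Because two-step compositions are projections, $\sigma$ and $\sigma'$ are mutually inverse, and the resulting maps $G_v\to G_{\sigma(v)}$ are isomorphisms. The composition $\pi_1(N_{n+1})\to\pi_1(N'_n)\to G_{\sigma(v)}$ kills each $G_u$ with $u\neq v$: this can be checked at any later stage, where $G_u$ maps into a conjugate of $G_{\sigma(u)}$. So this composition is the retraction to $G_v$ followed by an isomorphism. Isomorphisms respect the intersection of all subgroups of index at most $m$. Therefore the two covers agree.
\end{proof}

To recover the edges, we use the smooth structure. Given distinct vertices $v$ and $w$, write $\wh N\to N$ for the fiber product of $\xi_v$ and $\xi_w$ over a small neighborhood of infinity $N$. Its deck group is $F_v\times F_w$. A homology class is \emph{spherical} if it is represented by a continuous map of $S^2$.

\begin{definition}[Split Pair]\label{def:split}
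The vertices $v$ and $w$ are \emph{split} if each sufficiently small neighborhood of infinity $N$ contains another, $N'$, such that every spherical class of $\wh N'$ equals, in $H_2(\wh N)$, a sum of classes of smoothly embedded tori.
\end{definition}

By Lemma~\ref{lem:vertices}, the bijection of vertices induced by any diffeomorphism preserves split pairs in both directions.

\section{Tori and Casson Handles}\label{sec:tori}

Let $X$ be obtained from $Q\times[-1,1]$, where $Q$ is a closed $3$-manifold, by attaching $2$-handles or Casson handles along a framed link in $Q\times\{1\}$. Then $H_2(X,Q\times[-1,1])$ is free on the handles. So each class in $H_2(X)$ has a \emph{coefficient} on each handle. The next lemma adapts the method of \cite[\S3]{G17} from Stein surfaces to weak symplectic fillings.

\begin{lemma}\label{lem:tori}
Let $Q$ be a closed, irreducible $3$-manifold with $b_1(Q)>0$, and let $L\subset Q\times\{1\}$ be a framed link. There is a Casson handle $\CH$ with the following property. If $X$ is obtained from $Q\times[-1,1]$ by attaching $\CH$ along every component of $L$, then each smoothly embedded torus $\tau\subset\Int X$ with $\tau\cdot\tau=0$ has all coefficients zero.
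\end{lemma}

\begin{proof}
By Gabai \cite{Gab}, $Q$ has a cooriented taut foliation. Hence $Q\times[-1,1]$ has a symplectic form for which both boundary components are weakly convex contact manifolds \cite{ET}. (For foliations of low regularity, see \cite{Bow,KR}.) Make $L$ Legendrian.

Let $\CH$ have $k$ positive double points in its first stage and one positive double point in each later kinky handle. Gompf \cite[proof of Thm.~3.1]{G98} builds the towers of such a Casson handle from $1$-handles and Legendrian $2$-handles, by a construction local to the attaching circle. Each first-stage double point raises by $2$ the framing that can be realized. Each stabilization of the attaching circle lowers it by $1$ and changes the rotation number by $\pm1$, with either sign available. Take $k$ so large that every component of $L$ needs at least one stabilization to reach its given framing. Attaching these handles preserves weak convexity \cite{EH}.

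Given $\tau$, choose towers tall enough that their union $X'$ with $Q\times[-1,1]$ contains $\tau$ in its interior. For each choice of stabilization signs, $X'$ is a compact symplectic manifold with weakly convex boundary. It embeds symplectically in a closed symplectic manifold with $b_2^+>1$ \cite{El,Et,KM}. There, $c_1$ is a Seiberg--Witten basic class by Taubes' theorem, and the adjunction inequality \cite[\S2.4]{GS} gives
\[
0=2\operatorname{genus}(\tau)-2\ \geq\ \tau\cdot\tau+|\langle c_1,\tau\rangle|.
\]
So $\langle c_1,\tau\rangle=0$ for every choice of signs. Reversing one sign on one component of $L$ changes $\langle c_1,\tau\rangle$ by $\pm2$ times the corresponding coefficient of $\tau$. That coefficient is therefore zero.
\end{proof}

We apply the lemma to a model for one edge. Glue $A^i$ to some $A_k\subset Y_i$, for $i=0,1$, and form
\[
P:=C_0\cup(T^2\times D^2)\cup C_1,\qquad Q:=\partial P.
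\]
The $A_k$ are isotopic as parametrized solid tori, so the choices do not matter.

\begin{lemma}\label{lem:Q}
Each connected finite cover of $Q$ is irreducible and has $b_1>0$.
\end{lemma}

\begin{proof}
The knot $\gamma_i$ is homotopically nontrivial in the irreducible manifold $Y_i$, so its exterior is irreducible. The exterior is not a solid torus, since $G_i$ is not cyclic. Hence its boundary is incompressible. The tori $T^2\times\{\pm\sqrt{-1}\}$ cut the rest of $Q$ into two products of a circle with a pair of pants. Thus $Q$, and each finite cover, is a union of irreducible pieces along incompressible tori. Finally, $T^2\times\{\sqrt{-1}\}$ meets the circle $\{p\}\times\partial D^2$ once, so it does not separate $Q$.
\end{proof}

Choose a collar $Q\times[0,1]\subset P$, with $Q\times\{0\}=\partial P$, to which the handle $h$ is attached along $Q\times\{1\}$. Add an exterior collar and set
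\[
W:=\bigl(Q\times[-1,1]\bigr)\cup h.
\]
The inner boundary of $W$ is a parallel copy of $\partial(C_0\cup\ol E\cup C_1)=Y_0\cs Y_1$, in which the belt circle of $h$ is $g$. By \ref{E3}, the homomorphism $G_0*G_1\to F_0\times F_1$ kills $g$. It therefore defines a connected finite cover $\wh W\to W$. This cover consists of $\wh Q\times[-1,1]$ and the lifts of $h$, attached along a framed link $L$.

\emph{From now on, $\CH$ is the Casson handle that Lemma~\ref{lem:tori} provides for $\wh Q$ and $L$.} It does not depend on $\Gamma$.

\begin{lemma}\label{lem:sphere}
Some lift of the sphere $S\subset Y_0\cs Y_1$ has coefficient $\pm1$ on a handle of $\wh W$.
\end{lemma}

\begin{proof}
The coefficients of a surface in the inner boundary are its intersection numbers with the belt circles, which are the lifts of $g$. The lifts of $S$ are indexed by $F_0\times F_1$. Let $a\in F_0$ and $b\in F_1$ be the images of $x$ and $y$. Both are nontrivial, because $x$ and $y$ are parallel to $\gamma_0$ and $\gamma_1$. Based on $S$, the loop $xyx^{-1}y^{-1}$ crosses $S$ four times. One of its lifts crosses the spheres indexed by $(1,1)$, $(a,1)$, $(a,b)$, and $(1,b)$, once each. These spheres are distinct.
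\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{theorem}\label{thm:edges}
Distinct vertices $v$ and $w$ of $\dot\Gamma$ are split if and only if they are not adjacent.
\end{theorem}

\begin{proof}
Suppose $v$ and $w$ are not adjacent. Let $N$ be a standard neighborhood for a subtree $\Theta$ containing both. We verify Definition~\ref{def:split} with $N'=N$. Since each $\pi_2(Y_u)$ vanishes, the spheres $S_e$ generate $\pi_2(N)\cong\pi_2(Y_\Theta)$ as a module. So it suffices to show that each lift of each $S_e$ is homologous to a smooth torus.

Some endpoint $u$ of $e$ is neither $v$ nor $w$. Let $i$ be its type. By \ref{E2}, $S_e$ and a torus $\tau$ just outside $\partial A^i$ cobound a punctured solid torus in $Y_\Theta$. Its fundamental group is generated by a conjugate of $\gamma_u$, which dies in $F_v\times F_w$. So it lifts, and each lift of $S_e$ is homologous to a lift of $\tau$.

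Push $\tau$ radially a short distance into $T^2\times D^2$. It then lies in $N$ and misses $\delta\times D^2$, outside which $\Phi$ is the identity. Hence it is smooth in $M(\Gamma)$, and so are its lifts. Thus $v$ and $w$ are split.

Now suppose $v$ and $w$ span an edge $e$, and let $\Theta$ be that edge. Then $M(\Gamma)$ is the union of $\Int P-\Delta$ and branches attached along disjoint solid tori in $Q$. The set $(Q\times[0,1])\cup\CH$ is a neighborhood of $Q\cup\Delta$ in $P$. So we may choose an arbitrarily thin standard neighborhood $N$ for $\Theta$ whose collar lies in this set. Lemma~\ref{lem:branch} places the branches disjointly in $Q\times(-1,0]$. We obtain a smooth embedding
\[
j\colon N\longrightarrow\bigl(Q\times[-1,1]\bigr)\cup\CH\ \subset\ W.
\]

The homeomorphism $\Phi$ is homotopic to the identity by a homotopy supported in $h$. So, under the equivalence $N\simeq Y_\Theta$, the map $j$ is homotopic in $W$ to the inclusion of the inner boundary. Therefore $j$ lifts to an embedding of $\wh N$ in $\wh W$. Its image lies in the union of $\wh Q\times[-1,1]$ and the lifts of $\CH$.

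The group $H_2(\wh N)$ is carried by a bicollared hypersurface, so the intersection form of $\wh N$ vanishes. By Lemma~\ref{lem:tori}, every smooth torus in $\wh N$ has all coefficients zero. The same holds for every sum of such tori.

On the other hand, $S_e$ misses all gluing regions, so its topological push-offs in the collar leave every compact set. Thus every neighborhood of infinity $N'\subset N$ contains a sphere homotopic in $N$ to $S_e$. By Lemma~\ref{lem:sphere}, one of its lifts has a nonzero coefficient. So Definition~\ref{def:split} fails for $N$ and for all smaller neighborhoods, and $v$ and $w$ are not split.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:basic}, it remains to show that $M(\Gamma)\approx M(\Lambda)$ implies $\Gamma\cong\Lambda$. By Lemma~\ref{lem:vertices} and Theorem~\ref{thm:edges}, a diffeomorphism induces an isomorphism $\dot\Gamma\to\dot\Lambda$. A vertex of degree other than $2$ has type $0$. If such a vertex exists, then the isomorphism preserves types, and $\Gamma\cong\Lambda$. Otherwise both trees are lines.
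\end{proof}

\section{Generalizations of the Main Examples}\label{sec:general}

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Apart from the embedding in $\R^4$, the Main Theorem holds when $C_0$ and $C_1$ are any compact, contractible $4$-manifolds whose boundaries are irreducible and not simply connected.

Let $\gamma_i$ be any knot that is nontrivial in $F_i$. It bounds an immersed disk in the mirror half of the double of $C_i$. Blow up the double points, and frame $\gamma_i$ by the resulting embedded disk. Then $C_i$ embeds, relative to $A_k$, in the connected sum of a $2$-handle with a closed, simply connected, negative definite manifold. So Lemma~\ref{lem:branch} holds for each compact part of a branch, once such summands are added to the target.

Lemma~\ref{lem:tori} also survives these summands. By the blow-up formula \cite{KMT}, both $c_1+\epsilon$ and $c_1-\epsilon$ are basic classes, where $\epsilon$ is the sum of a diagonalizing basis for the summands. Both vanish on $\tau$, so $c_1$ does too. As each torus is compact, Theorem~\ref{thm:edges} follows as before.

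\item The proof also controls symmetry. Each self-diffeomorphism of $M(\Gamma)$ permutes the covers $\xi_v$ by an automorphism of $\dot\Gamma$. Conversely, the proof of Proposition~\ref{prop:basic} realizes every automorphism of $\Gamma$. If $\Gamma$ has no nontrivial automorphism, then every self-diffeomorphism fixes every $\xi_v$.
\end{enumerate}

\section{Appendix: CSI and $\R^4$}

Here we prove Theorem~\ref{thm:R4}. The input from gauge theory is the following form of the theorem of DeMichelis and Freedman \cite{DF}; see also \cite[\S9.4]{GS}.

\begin{theorem}[DeMichelis--Freedman]\label{thm:DF}
There are an open set $R\subset\R^4$ homeomorphic to $\R^4$ and a compact set $K\subset R$ with the following property. Let $R'$ and $R''$ be the images of two distinct concentric open balls under a homeomorphism $\R^4\to R$, and suppose both contain $K$. Then no diffeomorphism $R'\to R''$ is the identity on $K$.
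\end{theorem}

Enlarge $K$ to a compact submanifold of codimension $0$. Fix a homeomorphism $\R^4\to R$, let $R_t$ be the image of the open ball of radius $t\in[1,2]$, and rescale so that $K\subset R_1$.

\begin{definition}[Retract]
We call $R_t$ a \emph{retract} of an open $4$-manifold $B$ if there are embeddings $\phi\colon R_t\to B$ and $\psi\colon B\to R_t$ such that $\psi\phi$ is the identity on $K$.
\end{definition}

\begin{lemma}\label{lem:countable}
For each $B$, only countably many $R_t$ are retracts of $B$.
\end{lemma}

\begin{proof}
Suppose uncountably many are, with maps $\phi_t$ and $\psi_t$. Embeddings $K\to B$ form countably many ambient isotopy classes. So we may assume $\phi_s|K=\phi_t|K$ for some $s<t$. Then $f:=\psi_s\phi_t$ embeds $R_t$ in $R_s$ and fixes $K$ pointwise.

Choose $u\in(s,t)$. The closure of $f(R_u)$ is a ball with bicollared boundary inside $R_u$. By the annulus theorem \cite{Q}, $f(R_u)$ and $R_u$ are concentric balls for some homeomorphism $\R^4\to R$. This contradicts Theorem~\ref{thm:DF}.
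\end{proof}

We need a concrete model for sums. Expand a round ball about a fixed point of $K$ until it touches the frontier of $R_t$ at a point $q$. Take a smaller ball, internally tangent at $q$, that misses $K$. An orientation preserving M\"obius transformation sends $q$ to $\infty$ and the smaller ball to the lower half-space. It identifies $R_t$ with $\R^4-Z_t$, where both $K$ and the closed set $Z_t$ lie in the open upper half-space. These choices can be made Borel in $t$.

Let $H_1,H_2,\dots\subset\R^4$ be a locally finite family of disjoint regular neighborhoods of rays, each identified with the upper half-space. For a finite or infinite sequence $\mathbf s=(s_n)$, remove a copy of $Z_{s_n}$ from each $H_n$. The resulting open set $R(\mathbf s)\subset\R^4$ is the CSI of the $R_{s_n}$. It is homeomorphic to $\R^4$, and its diffeomorphism type is independent of the order of the summands \cite{G85}.

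Let $B$ be obtained from $R(\mathbf s)$ by filling some of the sets $Z_{s_n}$ back in. Let $K'\subset B$ be compact and disjoint from the corresponding $H_n$. Inclusion, and pushing off those $H_n$ along collars, give embeddings
\begin{equation}\label{eq:both}
R(\mathbf s)\longrightarrow B\qquad\text{and}\qquad B\longrightarrow R(\mathbf s)
\end{equation}
that are both the identity on $K'$.

\begin{proof}[Proof of Theorem~\ref{thm:R4}]
For each $k$ and each choice of finite multiplicities, consider the set of $(t,s_1,\dots,s_k)\in[1,2]^{k+1}$ such that $R_t$ is a retract of the sum of the $R_{s_j}$ with those multiplicities. This set is analytic, so it has the Baire property. By Lemma~\ref{lem:countable}, its sections in the $t$ direction are countable. Hence it is meager, by the Kuratowski--Ulam theorem. Mycielski's theorem \cite[Thm.~19.1]{Kec} gives a Cantor set $\mathcal C\subset[1,2]$ such that no tuple of distinct points of $\mathcal C$ lies in any of these countably many sets.

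Let $\mathbf s$ be a sequence in $\mathcal C$, and let $t\in\mathcal C$. We claim that $R_t$ is a retract of $R(\mathbf s)$ if and only if $t$ occurs in $\mathbf s$.

If $t=s_n$, fill in all the other sets. The result is $R_t$, with $K$ inside $H_n$, and \eqref{eq:both} makes it a retract. Conversely, suppose $\phi$ and $\psi$ make $R_t$ a retract of $R(\mathbf s)$. The compact set $\phi(K)$ misses $H_n$ for all $n$ greater than some $k$. Composing with \eqref{eq:both} makes $R_t$ a retract of $R(s_1,\dots,s_k)$. By the choice of $\mathcal C$, $t$ is one of $s_1,\dots,s_k$.

So the diffeomorphism type of $R(\mathbf s)$ determines the set of terms of $\mathbf s$. If every term is repeated infinitely often, then this set determines the diffeomorphism type in turn. That gives the Borel reduction of $=^+$.
\end{proof}

Freedman and Taylor \cite{FT} constructed an exotic $\R^4$ that absorbs all others under CSI. Open subsets of $\R^4$ have no such absorbing member.

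\begin{corollary}
If an open set $X\subset\R^4$ is homeomorphic to $\R^4$, then $X\csi R_t\approx X$ for at most countably many $t$.
\end{corollary}

\begin{proof}
View $X$ as a subset of $S^4$ and model it as above. By \eqref{eq:both}, $R_t$ is a retract of $X\csi R_t$. Apply Lemma~\ref{lem:countable} to $X$.
\end{proof}

\end{document}
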